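\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{shitu}[thm]{Situation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\x}{{\bf x}}
\newcommand{\db}{\overline\partial}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}
\title[Canonical Kuranishi structures]{Canonical Kuranishi structures on the moduli spaces of pseudo-holomorphic disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukaya, Oh, Ohta and Ono built a tree-like K-system on the moduli spaces of pseudo-holomorphic disks from an infinite sequence of choices, and proved it unique up to isotopy. We show that such a system exists without choices. A sufficiently large Riemannian metric determines one, and on a closed manifold the symplectic form and the almost complex structure suffice. The construction is functorial and local, and it commutes with base change in families. We give two versions. In the first, every obstruction bundle has the smallest possible rank. The second is cyclically symmetric. An example shows that no system can have both properties in general.
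\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a compact relatively spin Lagrangian submanifold of a closed or tame symplectic manifold $(X,\omega)$. Let $\mathcal M_{k+1,\ell}(X,L,J;\beta)$ be the moduli space of stable $J$-holomorphic disks of class $\beta$ with $k+1$ boundary and $\ell$ interior marked points. The main theorem of Fukaya--Oh--Ohta--Ono \cite[Theorems 2.5 and 2.16]{II} provides Kuranishi structures on these spaces whose boundaries and corners are fiber products of one another over $L$. Such a collection is called a tree-like K-system.

Their proof is an induction on $(k,\ell,\beta)$. At each step one picks a finite cover and generic obstruction spaces, and adds these to the spaces inherited from the boundary. The outcome is well defined only up to isotopy. Symmetries of $(X,L,J)$ need not act on it, and the ranks of its obstruction bundles are not controlled. In this article we remove the choices and determine the optimal ranks.

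Several refinements of the existence theorem are known. Cyclic symmetry and compatibility with forgetful maps go back to Fukaya \cite{Fu1} and are developed for collections of Lagrangians in \cite{AFOOO}. Hirschi and Hugtenburg \cite{HH1,HH2} obtain global Kuranishi charts with these properties, whose boundary strata are joined to the fiber products by cobordisms. Equivariant Kuranishi structures are constructed in various settings, for example in \cite{CH,Fu2,Xi}. All these constructions depend on auxiliary data. Pardon \cite{Pa2} describes a program which gives a canonical object of a different kind, a derived log smooth manifold. A single chart can be chosen minimal at its center (see for example \cite{MW}). The issue here is to do so at all points at once, with strict coordinate changes and strict fiber products.

We proceed in the following order.
\begin{enumerate}
\item We describe the curves near a nodal curve, and show that a disk-component-wise system of obstruction spaces gives a tree-like K-system (Sections \ref{sec:model} and \ref{sec:K}). Our obstruction spaces depend on the map in the neck regions, so we prove the gluing estimates that we need.
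\item We attach to each curve a conformal metric, a thick part and a smoothing operator (Section \ref{sec:thick}).
\item We define obstruction spaces as spectral subspaces of an operator which splits when a disk bubbles off. This gives the minimal system (Section \ref{sec:min}).
\item We use the same operator in a terminating recursion to obtain the cyclic system (Section \ref{sec:cyc}).
\end{enumerate}
Section \ref{sec:ex} contains the example.

\begin{rem}
The following ideas are borrowed. Selecting an obstruction space by a metric is the method of Kuranishi \cite{Ku}. From \cite{I,II} we take disk-component-wise-ness and the description of charts as sets, which makes coordinate changes inclusions. Lemma \ref{lem:neck} is a variant of the exponential decay estimate of \cite{exp}, written in terms of boundary data as in \cite{IS,RRS}. Admissible functions are modeled on \cite[Chapter 25]{Sp}, and the gluing coordinate is essentially the one used there and in \cite{HWZ}. Obstruction spaces which do not inject into the space of forms are used in \cite{Pa1}. Thick-thin decompositions based on the energy measure appear in \cite{Gr,GS}.
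\end{rem}

\section{Statement of the results}

\begin{shitu}\label{situ}
$(X,\omega)$ is a symplectic manifold, $L$ is a compact relatively spin Lagrangian submanifold of dimension $N$, and $J$ is tamed by $\omega$. If $X$ is not closed, we assume tameness at infinity \cite{Si}, uniformly when $J$ varies in a family. $\diamond$
\end{shitu}

A \emph{tree-like K-system} means here a system of germs of Kuranishi structures on the spaces $\mathcal M_{k+1,\ell}(X,L,J;\beta)$ with properties (I)--(XII) of \cite[Theorem 2.16]{II}. In outline, the structures are oriented and of the expected dimension, and they are unobstructed for $\beta=0$. The evaluation maps are strongly smooth and $\ev_0$ is weakly submersive. The normalized corners are consistently identified with fiber products, and the permutations of interior marked points act.

\begin{defn}
Put $\rho(z,z')=(1-|z|^2)(1-|z'|^2)/|1-\bar zz'|^2$ on the unit disk, and $\rho=1$ on the sphere. Let $\hbar(J)$ be the largest number in $[0,1]$ such that
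\begin{equation}\label{eq:hbar}
\iint\rho(z,z')\,u^*\omega(z)\,u^*\omega(z')\ge\hbar(J)\int u^*\omega
\end{equation}
for all $J$-holomorphic spheres $u$ and all $J$-holomorphic disks $u$ with boundary on $L$. A complete Riemannian metric $g$ on $X$ is \emph{large} if its injectivity radius exceeds $1$ and $\hbar(J)|v|_g^2\ge10\,\omega(v,Jv)$ for all $v\in TX$.
\end{defn}

We prove $\hbar(J)>0$ in Lemma \ref{lem:hbar}. If $X$ is closed, we obtain a distinguished large metric by multiplying the symmetrization of $\omega(\cdot,J\cdot)$ by the least positive integer that makes it large. If $X$ is not closed, large metrics exist by \cite{MN}: a conformal factor exceeding any given function can make a metric complete with injectivity radius at least $2$.

\begin{defn}
A \emph{block} of a stable disk $\p$ is a disk component together with the trees of spheres attached to it. The \emph{root} $z_{\rm v}$ of a block $\p_{\rm v}$ is $z_0$ if it contains $z_0$, and is otherwise its boundary node in the direction of $z_0$. For a block with map $u$ and root $z$, put
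\[
\widetilde D(\xi,\jmath)=D_u\xi+du\circ\jmath .
\]
Here $D_u$ is the linearized Cauchy--Riemann operator. The section $\xi$ of $u^*TX$ is continuous at the nodes, tangent to $L$ on the boundary, and \emph{zero at $z$}. The variation $\jmath$ of the complex structure is a smooth $TS$-valued $(0,1)$-form on each irreducible component $S$. We write $d(\p_{\rm v},z)=\dim\operatorname{Coker}\widetilde D$.
\end{defn}

\begin{thm}\label{thm:main}
In Situation \ref{situ}, a large metric $g$ determines two tree-like K-systems $\mathbb K^{\min}(J,g)$ and $\mathbb K^{\rm cyc}(J,g)$ without any further choice. Both have the following properties.
\begin{enumerate}
\item {\bf (Functoriality)} An isometry $\gamma:(X,L,g)\to(X',L',g')$ with $\gamma_*J=\pm J'$ induces isomorphisms of the Kuranishi structures. They commute with evaluation maps and corner isomorphisms, respect composition, and depend smoothly on $\gamma$.
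\item {\bf (Families)} A smooth family $(J_t,g_t)$ of such pairs, over a compact oriented manifold with corners $P$, determines a $P$-parametrized system as in \cite[Theorem 2.16]{II}. Its formation commutes with pull-back by smooth maps $P'\to P$. In particular its fiber over $t$ is the system of $(J_t,g_t)$.
\item {\bf (Locality)} The germ of the chart at $\p$ depends only on the restriction of $(L,J,g)$ to the $2$-neighborhood of the image of $\p$.
\item {\bf (Forgetful maps)} Forgetting any boundary or interior marked point other than $z_0$ induces maps of charts which are continuous and smooth on each stratum. The charts, obstruction bundles and Kuranishi maps are pulled back under these maps.
\end{enumerate}
\end{thm}

When the sign in (1) is negative, one conjugates the domains and reverses the order of $z_1,\dots,z_k$. We make no assertion about orientations in (1).

\begin{thm}\label{thm:min}
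The obstruction bundle of $\mathbb K^{\min}$ at $\p$ has rank $\sum_{\rm v}d(\p_{\rm v},z_{\rm v})$. No disk-component-wise system of obstruction bundle data in the sense of \cite{II} has smaller rank at any point. Every embedding of a tree-like K-system into $\mathbb K^{\min}$, in the sense of \cite[Definition 9.10]{II}, is an isomorphism.
\end{thm}

\begin{thm}\label{thm:cyc}
$\mathbb K^{\rm cyc}$ is invariant under cyclic permutation of the boundary marked points. In particular each $\ev_i$ is weakly submersive, and Theorem \ref{thm:main} (4) also holds for $z_0$ when $k\ge1$.
\end{thm}

One would like a single system satisfying both theorems. This is impossible.

\begin{thm}\label{thm:no}
There is a closed six-dimensional example of Situation \ref{situ} in which no tree-like K-system with the ranks of Theorem \ref{thm:min} is cyclically symmetric.
\end{thm}

\begin{cor}
Let $X$ be closed. Then $(X,\omega,L,J)$ alone determines both systems, and their pseudo-isotopy classes are independent of $J$ and $g$. If a compact Lie group acts on $(X,L)$ by symplectic and anti-symplectic maps, then it acts smoothly on both systems for a suitable $J$.
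\end{cor}
\begin{proof}
For the first assertion use the distinguished metric. Two pairs $(J,g)$ are joined by dilating the metric, interpolating, and contracting again, so Theorem \ref{thm:main} (2) gives a pseudo-isotopy. Polar decomposition of $\omega$ with respect to an invariant metric gives a $J$ preserved up to sign, to which Theorem \ref{thm:main} (1) applies.
\end{proof}

\begin{rem}
We do not claim that forgetful maps are smooth across strata. The two systems are isotopic to each other (Remark \ref{rem:iso}). They are finite dimensional reductions of the same equation as the systems of \cite{II}, but we do not construct an isotopy to the latter.
\end{rem}

\section{Local models near a nodal curve}\label{sec:model}

\subsection{Admissible maps}

A \emph{parameter space} is an open set with coordinates $(y,\lambda_1,\dots,\lambda_m)$. Here $y$ lies in a Banach space, and each $\lambda_j$ is a small complex number or a small nonnegative real number. We write
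\[
\lambda_j=e^{-T_j-i\vartheta_j},\qquad \sigma_j=e^{-i\vartheta_j}/\log T_j ,
\]
and give the parameter space the smooth structure with coordinates $(y,\sigma)$. A parameter $t\in P$ is treated as part of $y$, after extending the family locally beyond the corners of $P$.

\begin{defn}
A map from a parameter space to a Banach space is \emph{admissible} if it is locally H\"older continuous in $(y,\lambda)$, it is smooth where all $\lambda_j\ne0$, and each of its derivatives in $(y,T,\vartheta)$ is bounded near every point of the parameter space.
\end{defn}

\begin{lem}\label{lem:adm}
$ $
\begin{enumerate}
\item Admissibility is preserved by differentiation in $y$, composition with smooth maps, and substitution of admissible maps for $y$. It is preserved by the substitutions $\lambda_j=0$, $\lambda_j=\lambda'\lambda''$, and $\lambda_j=G\lambda_j'$ with $G$ admissible and nowhere zero. The implicit function theorem in the variables $y$ holds for admissible maps.
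\item Admissible maps are smooth, and their derivatives in $\sigma_j$ vanish on $\sigma_j=0$. If $\lambda_j=G\lambda'_j$ as above, then $\sigma_j/\sigma'_j$ is smooth and nowhere zero.
\end{enumerate}
\end{lem}
\begin{proof}
We use the interpolation inequality
\begin{equation}\label{eq:interp}
\|F\|_{C^k}\le C\|F\|_{C^0}^{1-k/m}\|F\|_{C^m}^{k/m}
\end{equation}
on concentric balls of fixed radii. In Banach spaces it follows from the one-variable case by polarization. Applied to differences of $F$, it shows that the derivatives of an admissible map extend H\"older continuously. It also shows that those involving $T_j$ or $\vartheta_j$ are $O(|\lambda_j|^c)$ for some $c>0$. The chain rule now gives the first two assertions of (1). An implicit function exists and is H\"older by the contraction principle, and differentiating its equation bounds its derivatives.

Derivatives in $\sigma_j$ are combinations of derivatives in $T_j,\vartheta_j$ whose coefficients grow polynomially in $T_j$. They therefore extend continuously by zero. Finally, $\log(1+c/T)/\log T$ is smooth in $(c,\sigma)$ and flat at $\sigma=0$. Taking $c=-\log|G|$ gives the last assertion.
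\end{proof}

\subsection{Holomorphic necks}

For an interior node put $N_\lambda=\{|z_\pm|\le1,\ z_+z_-=\lambda\}$. For a boundary node require instead $\Img z_\pm\ge0$ and $z_+z_-=-\lambda$, with $\lambda\ge0$. Put $\tau_\pm=-\log|z_\pm|$ and use the cylindrical metric. The \emph{unit pieces} are the sets $\{c\le\tau_\pm\le c+1\}$. The \emph{ends} are $A_\pm=\{\tau_\pm\le1\}$, and $A=A_+\sqcup A_-$.

We consider maps to $\C^N$, which in the boundary case send the real segments to $\R^N$. The target carries an almost complex structure $J_a$ and the neck a complex structure $j_a$, both depending smoothly on a finite dimensional parameter $a$. We assume that $J_0(0)=i$, that $j_0$ is standard, and that $j_a$ is standard outside $\{1\le\tau_\pm\le2\}$.

Let $\mathcal N_+\subset L^2_3(A_+)$ consist of the functions which extend holomorphically to the disk or half-disk, with the boundary condition. Define $\mathcal N_-\subset L^2_3(A_-)$ likewise, requiring in addition that the extension vanish at $0$. Fix bounded projections $\pi_\pm$ onto $\mathcal N_\pm$ such that $\pi_-$ kills the constants, and put $\pi=\pi_+\oplus\pi_-$.

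\begin{lem}\label{lem:neck}
For small $a$, $\lambda$ and $b=(b_+,b_-)\in\mathcal N_+\oplus\mathcal N_-$, there is a $(j_a,J_a)$-holomorphic map $u=u_{a,\lambda,b}$ on $N_\lambda$ with $\pi(u|_A)=b$ and the following properties.
\begin{enumerate}
\item Every holomorphic map which is sufficiently small in $L^2_3$ on all unit pieces is of this form.
\item Let $u^\pm$ be the two halves of $u_{a,0,b}$. Then $u^+$ is independent of $b_-$, and $u^\pm-u^\pm(0)$ and its derivatives in $(a,b)$ are $O(e^{-\tau_\pm/2})$. On $\{\tau_\pm\le2T/3\}$, the difference $u-u^\pm$ and all its derivatives in $(a,b,T,\vartheta)$ at fixed $z_\pm$ are $O(|\lambda|^{1/9})$. These estimates hold in $L^2_3$ on unit pieces, and in every $L^2_m$ away from $\tau_\pm=0$.
\item The solutions of the linearized equation at $u$, continuous at the node if $\lambda=0$, form the image of $\partial_bu$.
\end{enumerate}
In particular $\Phi(a,\lambda,b)=(\Phi_+,\Phi_-)=u|_A$ is admissible.
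\end{lem}
\begin{proof}
For $w\in\{1/4,1/2\}$ let $\|\cdot\|_w$ be the $L^2_2$ norm with weight $e^{w\min(\tau_+,\tau_-)}$. We norm maps by $\sup|u|+\|du\|_w$. Let $\db_0$ be the standard Cauchy--Riemann operator. We claim that $(\db_0,\pi)$ has an inverse bounded uniformly in $\lambda$.

Split a given form at the middle of the neck and extend each half to the infinite cylinder or strip. There $\db_0$ is invertible for the weight $e^{w\tau_\pm}$, since $w\notin\mathbb Z$. This yields a uniformly bounded right inverse of $\db_0$. By Laurent expansion and reflection, the kernel consists of the sums $b_+(z_+)+b_-(z_-)$. The map $\pi$ sends such a sum to $b+O(|\lambda|\,\|b\|)$. The claim follows.

Each derivative of the nonlinear operator $u\mapsto du(\partial_\tau)+J_a(u)du(j_a\partial_\tau)$ is bounded on a fixed ball, uniformly in $\lambda$. The implicit function theorem gives $u$ and uniform bounds for its derivatives in $(a,b)$. Together with removal of singularities it gives (3). A map as in (1) satisfies $\|\db_0u\|_w\le\epsilon\|du\|_w<\infty$ with $\epsilon$ small. Its norm is then at most $C\|\pi u\|$, and uniqueness proves (1). For $\lambda=0$ the same argument applies to the plus half alone with the datum $b_+$. This and the weight $w=1/2$ give the assertions on $u^\pm$.

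To vary $(T,\vartheta)$, identify nearby necks by a stretch and twist supported in one unit piece. The variation becomes one more parameter in the complex structure, so the same uniform bounds apply. We place this piece beyond the region $\{\tau_\pm\le2T/3\}$ under consideration. Then all derivatives of $u-u^\pm$ at fixed $z_\pm$ are uniformly bounded.

Next join $u^+$ to $u^-$ by a cut-off at the middle. The resulting map has datum $b$. Its error is $O(e^{-T/4})$ and is supported at the middle, so it is $O(e^{-T/8})$ for the weight $w=1/4$. Hence $u-u^\pm=O(|\lambda|^{1/8})$ on $\{\tau_\pm\le2T/3\}$. Now \eqref{eq:interp} gives the exponent $1/9$ for all derivatives. Local elliptic estimates give the assertions in $L^2_m$.
\end{proof}

\subsection{Local models}

A \emph{curve} $\x=(\Sigma,u)$ consists of a nodal bordered Riemann surface of genus zero with one boundary component, and a continuous map $u:(\Sigma,\partial\Sigma)\to(X,L)$ of class $L^2_3$ on each irreducible component. In a family it also carries a parameter $t\in P$. Its energy measure is $\mu=\frac12|du|_g^2$. The tree of spheres cut off by an interior node is called a \emph{branch}. We require every branch to have energy greater than $5$, but we do not require stability. A curve is \emph{rooted} if a non-nodal boundary point $z_0$ is given. Blocks and their roots are defined as before.

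Since $g$ is large, a nonconstant holomorphic sphere has energy at least $10$. So a stable disk becomes a curve when its constant branches are contracted. We call this curve its \emph{core}.

Let $\p$ be a holomorphic curve. At each node choose M\"obius coordinates $z_\pm$ with small unit disks or half-disks. The plus side is the one nearer to the root, or to the disk in the case of an interior node. Choose also a chart of $(X,L)$ at the image of the node, as in the last subsection. Let $K\subset\Sigma_\p$ be the complement of the sets $\{|z_\pm|<e^{-1}\}$.

Move the nodes to $z_\pm=a_\pm$ and glue by $(z_+-a_+)(z_--a_-)=\pm\lambda$. The resulting surface $\Sigma_{a,\lambda}$ is the union of $K$ and necks, which overlap along the ends. We identify each neck with $(N_\lambda,j_a)$ by a diffeomorphism which is the identity on $A$ and a translation on $\{\tau_\pm\ge2\}$.

\begin{defn}
A \emph{local model} at $\p$ is the set of triples $(a,\lambda,u)$ with $(a,\lambda)$ small, $u\in L^2_3(K;X,L)$ close to $u_\p$, and $u|_A=\Phi(a,\lambda,\pi(u|_A))$ for every neck. A curve \emph{near} $\p$ is a member of a sufficiently small local model. A root, if given, is kept at a fixed point of $K$ outside the ends.
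\end{defn}

Since $\pi\circ\Phi$ is the identity, a local model is the graph of an admissible map. We regard it as a parameter space. By Lemma \ref{lem:neck} (1), its members are the curves close to $\p$ which are holomorphic on the necks.

Let $S\subset\C P^1$ be an irreducible component of $\p$. The inclusion of $K\cap S$ extends to a continuous map $\zeta_S$ from the double of $\Sigma_{a,\lambda}$ to $\C P^1$, which is M\"obius on one component and constant on the others. On each component of $K$ and on each neck, $\zeta_S$ is real analytic in the point and in $(a,\lambda)$.

\begin{lem}\label{lem:model}
The following hold in a local model.
\begin{enumerate}
\item The restriction of $u$ to a compact subset of $\Sigma_\p$ away from the nodes is admissible. So passing to a model with smaller necks is an admissible operation.
\item If $F$ is a smooth function on $\C P^1$ depending smoothly on parameters, then $\int_\Sigma F(\zeta_S)\,d\mu$ is admissible.
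\item Insert a constant disk at a boundary node of $\p$ to obtain $\p'$, and write the gluing parameter of that node as $\lambda'\lambda''$. Regard the part $z_+=\lambda'\zeta$ of the neck, with $\zeta$ in a fixed half-annulus, as belonging to the new disk. This defines an admissible map to a local model at $\p'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is contained in Lemma \ref{lem:neck} (2). For (2), split each neck by a cut-off at its middle. The integral over each half differs from the corresponding integral for $u^\pm$ by $O(T|\lambda|^{1/9})$, with all derivatives. For (3), the map on the half-annulus is
\[
u^+(\lambda'\zeta)+u^-(-\lambda''/\zeta)-u^+(0)+O(|\lambda'\lambda''|^{1/9}),
\]
again with all derivatives, and each term is admissible.
\end{proof}

\section{Disk-component-wise obstruction spaces give a K-system}\label{sec:K}

The next definition adapts \cite[Definitions 3.1 and 5.1]{II}.

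\begin{defn}\label{def:obs}
A \emph{system of obstruction spaces} assigns a finite dimensional vector space $E_\p(\x)$ to each rooted holomorphic curve $\p$ and each $\x$ near $\p$. Its elements are finite sequences $e=(e_1,e_2,\dots)$ of $u^*TX$-valued $(0,1)$-forms, and we put $\iota e=\sum e_n$. We require the following.
\begin{enumerate}
\item {\bf (Invariance)} The spaces are independent of the local model and preserved by isomorphisms of rooted curves.
\item {\bf (Support)} The forms are supported in a compact set $\mathsf S(\x)$ determined by $\x$. The set $\mathsf S(\p)$ avoids the nodes, the boundary and the constant components. Each neighborhood of $\mathsf S(\p)$ contains $\mathsf S(\x)$ for $\x$ close enough to $\p$.
\item {\bf (Smoothness)} $E_\p(\x)$ has a basis which is admissible in $L^2_3$ on the local model. The basis is admissible in $L^2_m$ along any family in which $u$ is admissible in $L^2_m$ near $\mathsf S(\p)$.
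\item {\bf (Semi-continuity)} $E_\q(\x)\subset E_\p(\x)$ if $\q$ is holomorphic and near $\p$, and $\x$ is close enough to $\q$.
\item {\bf (Transversality)} If $\p$ is a single block, $\iota E_\p(\p)$ spans $\operatorname{Coker}\widetilde D$.
\item {\bf (Disk-component-wise-ness)} If a boundary node divides $\p$ into $\p',\p''$ and $\x$ into $\x',\x''$, then $E_\p(\x)=E_{\p'}(\x')\oplus E_{\p''}(\x'')$.
\end{enumerate}
For marked objects we use the spaces of their cores.
\end{defn}

\begin{thm}\label{thm:K}
A system of obstruction spaces determines a tree-like K-system, parametrized by $P$ in the case of a family. Its charts are the sets of isomorphism classes
\begin{equation}\label{eq:chart}
U_\p=\{(\x,e)\mid \x\text{ close to }\p,\ e\in E_\p(\x),\ \db u_\x=\iota e\}/\cong .
\end{equation}
The obstruction bundle has fiber $E_\p(\x)$, the Kuranishi map is $s_\p(\x,e)=e$, and the coordinate changes are inclusions.
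\end{thm}

We prove this in the rest of the section.

\subsection{The charts}

Let $\p$ be a stable disk. Take a local model at its core whose necks avoid $\mathsf S(\p)$, the marked points and the points to which branches were contracted. In a basis of $E_\p$, the expression $\db u-\iota e$ is an admissible map into the $L^2_2$ forms on $K$ which vanish on the ends.

We claim that its linearization in $(a,u,e)$ at $(\p,0)$ is surjective, even when $\xi(z_0)$ and $t$ are prescribed. Moving the nodes produces variations $\jmath_a$ of the complex structure. In genus zero every $\jmath$ has the form $\jmath_a+\db Y$, where the vector field $Y$ is tangent to the boundary and vanishes at the nodes and the root. Moreover
\begin{equation}\label{eq:Y}
du\circ\db Y=D_u(du(Y)).
\end{equation}
So by (5) we can solve the linearized equation on each block with any prescribed value at its root. We do this block by block, moving away from $z_0$, and the claim follows from (6).

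By Lemma \ref{lem:adm} the solutions form a finite dimensional parameter space in which $t$ and all gluing parameters are free. On it, $u$ is admissible in every $L^2_m$ on compact sets away from the nodes. Indeed, if this holds for $m$, then it holds for $\iota e$ by (3). Elliptic regularity \cite[Appendix B]{MS} gives $u\in L^2_{m+1}$. Differences and parameter derivatives of $u$ satisfy linear equations with the same principal part. Induction on the order of the derivative bounds them in $L^2_{m+1}$.

We now fix the parametrization in the usual way \cite{FOn,I}. Choose an $\operatorname{Aut}(\p)$-invariant collection of interior points $w_i$ at which $u_\p$ is immersed and which stabilize the domain, together with codimension two transversals $\mathcal D_i$ at their images. Add as free parameters the positions of the $w_i$, of the marked points, and of the contracted branches. Add also the moduli and gluing parameters of those branches. Then impose $u(w_i)\in\mathcal D_i$, and normalize the positions of special points on each component so as to remove its M\"obius group.

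These conditions are admissible and transversal. The first kind can be met by moving the $w_i$. The second can be met by M\"obius transformations, which preserve the first. We obtain a parameter space $\widetilde U_\p$ with one coordinate $\lambda_j$ for each node of $\p$. Its other coordinates can be taken to be bounded linear functions of the positions, of $u|_K$ in a chart, and of the coefficients of $e$. The evaluation maps are admissible. The map $(\ev_P,\ev_0)$ is submersive in the variables $y$.

\subsection{Coordinate changes}

We call a family of solutions $(\x,e)$ over a finite dimensional parameter space \emph{admissible} near a central member if it has the following properties.
\begin{enumerate}
\item[(a)] Its domains arise from the central one by moving the special points admissibly and gluing. Each gluing parameter is zero or a nowhere vanishing admissible multiple of some $\lambda_j$.
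\item[(b)] Its cores lie in a local model at the central core. The maps $u$ and forms $e$ are admissible in every $L^2_m$ on compact sets away from the nodes of that core.
\end{enumerate}
The family $\widetilde U_\p$ is admissible near each point of $s_\p^{-1}(0)$.

\begin{lem}\label{lem:univ}
Consider an admissible family with center $(\q,0)$ in which $e\in E_\q(\x)$. Suppose that $\q$ is identified with a point of $\widetilde U_\p$. Then near its center the family is induced by a unique continuous map to $\widetilde U_\p$ extending this identification, and this map is smooth.
\end{lem}
\begin{proof}
The implicit function theorem continues the points $w_i$ admissibly over the family. We obtain an admissible map to the Deligne--Mumford space. Two systems of gluing parameters near a point of that space differ by nowhere vanishing analytic factors. So each gluing parameter of $\widetilde U_\p$ is either admissible and nonzero, or of the form in (a).

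The set $K$ is identified with a subset of the core by M\"obius maps depending admissibly on the parameters. Since (b) holds for every $m$, the maps $u|_K$ and the forms $e$ remain admissible after this reparametrization. By (2) the maps are holomorphic on the necks of the model at $\p$. They lie in that model by Lemma \ref{lem:neck} (1), and $e\in E_\p(\x)$ by (4). Thus the family lies in $\widetilde U_\p$ and its coordinates $y$ are admissible. Lemma \ref{lem:adm} (2) finishes the proof.
\end{proof}

Taking $\q=\p$ shows that the germ $\widetilde U_\p$ and its bundle are independent of all auxiliary choices, and that $\operatorname{Aut}(\p)$ acts smoothly. We use the standard fact about stable maps that isomorphisms between two sequences converging to $\p$ subconverge to an automorphism of $\p$ \cite{FOn,I}. It identifies $\widetilde U_\p/\operatorname{Aut}(\p)$ with \eqref{eq:chart}, and the isotropy groups with the automorphism groups of the pairs $(\x,e)$. By Lemma \ref{lem:neck} and elliptic estimates, $s_\p^{-1}(0)$ is homeomorphic to a neighborhood of $\p$ in the stable map topology.

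The action is effective. An automorphism has finite order and fixes $z_0$, so it is the identity on all disks. If it is nontrivial, take a sphere nearest to the disks on which it is not the identity. It rotates this sphere nontrivially about the node toward the disk. Hence it moves the gluing parameter of that node, which is a free coordinate.

Let $\q\in s_\p^{-1}(0)$. Near $\q$ the spaces $E_\q(\x)$ form an admissible subbundle of $E_\p$ over $\widetilde U_\p$. Given $\bar e\in E_\p(\q)$, the surjectivity argument above, applied at $\q$, provides $(\xi,\jmath)$ and $e'\in E_\q(\q)$ with
\[
D_u\xi+du\circ\jmath=\iota(\bar e+e').
\]
After moving the $w_i$ and normalizing, this is a tangent vector to the stratum of $\q$ in $\widetilde U_\p$. So $s_\p$ is transversal to $E_\q$, and $Z=s_\p^{-1}(E_\q)$ is a submanifold and an admissible family. Lemma \ref{lem:univ} gives mutually inverse smooth maps between the germs $\widetilde U_\q$ and $Z$. The inclusion of $U_\q$ in $U_\p$ is therefore an embedding near $\q$, and $ds_\p$ identifies its normal bundle with $E_\p/E_\q$. Inclusions satisfy the cocycle condition, so we have a Kuranishi structure.

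\subsection{Corner compatibility}

Let a boundary node divide $\p$ into $\p'$ and $\p''$. By (6), the corresponding face of $\widetilde U_\p$ and the transversal fiber product $\widetilde U_{\p'}\times_{P\times L}\widetilde U_{\p''}$ consist of the same pairs. They are diffeomorphic by Lemma \ref{lem:univ}. The same holds for any set of boundary nodes. These identifications are given by cutting curves, so they are consistent with each other and with the coordinate changes. This proves (IX)--(XI) of \cite[Theorem 2.16]{II} apart from signs.

The virtual bundle $T\widetilde U_\p-E_\p$ is the index of the linearized problem, including the variations of the marked domain and of $t$. This gives the dimension (VI). The relative spin structure orients this index, and the boundary signs are those of the linear problem \cite[Chapter 8]{book}. This gives (VII) and the signs. Property (III) was proved above, (V) follows from (2), and (XII) follows from Lemma \ref{lem:univ}. The other properties concern only the underlying spaces. Theorem \ref{thm:K} is proved. \qed

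\begin{rem}\label{rem:iso}
The direct sum of two systems of obstruction spaces is again such a system. The argument for coordinate changes embeds both K-systems in the K-system of the sum. They are therefore isotopic, by \cite[Lemma 9.14]{II}.
\end{rem}

\section{The thick part of a curve}\label{sec:thick}

\subsection{The idea of the construction}

We need a canonical supply of forms which vanish near the nodes and the boundary, but which reach every nonconstant component. We measure $|du|$ in a conformal metric determined by the energy, and keep the region where it exceeds a threshold. The threshold is chosen so that the discarded region carries little energy as seen through the kernel $\rho$. This kernel does not see across boundary nodes, so the construction is disk-component-wise. Inequality \eqref{eq:hbar} ensures that no nonconstant component is discarded entirely.

\begin{lem}\label{lem:hbar}
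$\hbar(J)$ is positive, with a uniform lower bound on compact families.
\end{lem}
\begin{proof}
For spheres this is the usual lower bound on the area \cite{Si}. Near $L$ the form $\omega$ has a primitive vanishing on $L$. Cutting it off, we obtain a form $\omega'$ which vanishes near $L$, equals $\omega$ outside a compact set, and has the same integrals as $\omega$ over disks with boundary on $L$. Choose a smooth $\psi:X\to[0,1]$ which is $0$ on $L$ and $1$ on $\operatorname{Supp}\omega'$. For a holomorphic disk put $m=u^*\omega$. Then
\begin{equation}\label{eq:frac}
m(D^2)=\int u^*\omega'\le C\,m(\{\psi\circ u=1\}).
\end{equation}

Suppose $\psi(u(z))=1$, and move $z$ to $0$. The Laplacian of $\psi\circ u$ is $-u^*d(d\psi\circ J)$. It is bounded by $Cm$ and supported in the preimage $\Omega$ of a fixed compact set. Green's formula gives
\[
1\le C\int_\Omega\log(1/|z'|)\,dm(z').
\]
Put $I=\int\rho(0,z')\,dm(z')$. The region $|z'|\ge1/2$ contributes at most $CI$. On the rest of $\Omega$ the density of $m$ tends to zero with $I$, by monotonicity and the mean value inequality (\cite{Si}, \cite[Lemma 4.3.1]{MS}). Hence $I\ge c>0$ with $c$ independent of $u$ and $z$. Integrate this over $\{\psi\circ u=1\}$ and use \eqref{eq:frac}.
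\end{proof}

\subsection{The metric and the cut-off function}

We fix two smooth functions once and for all, the same for every $X$.
\begin{itemize}
\item $\phi:[0,\infty]\to[0,1]$ has $\phi(0)=1$ and $\phi(1/2)=1/2$. It has negative derivative on $[0,1)$ and vanishes on $[1,\infty]$.
\item $\chi:\R\to[0,1]$ is nondecreasing. It vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.
\end{itemize}

Let $\x=(\Sigma,u)$ be a curve and $z$ a non-nodal interior point of an irreducible component $S$. Let ${\rm pr}_S:\Sigma\to S$ collapse the other components to nodes of $S$. Let $c_z:S\to T_zS\cup\{\infty\}$ be the M\"obius map with $c_z(z)=0$ and derivative the identity at $z$, whose pole is specified as follows. If $S$ is a disk, the pole is the mirror image of $z$. If $S$ is a sphere, it is the node toward the disk. We extend $c_z$ to $\Sigma$ by ${\rm pr}_S$.

Let $\alpha_0$ be the metric $|dz|^2/(1-|z|^2)^2$ on disks, and zero on spheres. We define a Hermitian form $\alpha=\alpha(z)$ on $T_zS$ by
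\begin{equation}\label{eq:alpha}
\int_\Sigma\phi(|c_z|_\alpha^2)\,d\mu+2\alpha_0/\alpha=1 .
\end{equation}
The left side tends to $0$ as $\alpha\to\infty$ and exceeds $1$ for small $\alpha$. It is nonincreasing, with negative derivative at a solution. So there is exactly one solution. The ball $\mathsf B_z=\{|c_z|^2_\alpha\le1/2\}$ has energy at most $2$, and $\alpha\ge2\alpha_0$. Hence $\mathsf B_z$ contains no node and no boundary point.

For $z,z'\in\Sigma$ put $\rho(z,z')=\rho({\rm pr}_Sz,{\rm pr}_Sz')$, where now $S$ is the disk of the block containing $z$. This is $1$ if the points lie on one sphere, and $0$ if they lie in different blocks. Let $V=d\mu/d\alpha$ be the energy density. Define $\theta(z)\in(0,1]$ by
\begin{equation}\label{eq:theta}
\theta+\int_\Sigma\rho(z,z')\bigl(1-\chi(V(z')/\theta)\bigr)\,d\mu(z')=1 .
\end{equation}
The left side has derivative at least $1$ in $\theta$. It tends to $0$ with $\theta$, since $\mu(\{V=0\})=0$. Finally put
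\[
\kappa=\chi(V/\theta),\qquad \mathsf S(\x)=\bigcup_{V(z)\ge\theta(z)}\mathsf B_z .
\]
On each block, all these objects depend only on that block.

\begin{lem}\label{lem:thick}
Let $\p$ be a holomorphic curve.
\begin{enumerate}
\item There is a compact set $K_0\subset\Sigma_\p$, avoiding the nodes, the boundary and the constant components, which contains $\{V\ge\theta\}$ for all $\x$ near $\p$.
\item On compact sets away from the nodes and the boundary, $\alpha$ is admissible in $(\x,z)$. The functions $V,\theta,\kappa$ are admissible in $C^0(K_0)$. Consequently $\mathsf S$ satisfies Definition \ref{def:obs} (2).
\item $\kappa$ does not vanish identically on any nonconstant irreducible component of $\p$.
\end{enumerate}
\end{lem}
\begin{proof}
For $z\in K\cap S$ the map $c_z$ is a M\"obius function of $\zeta_S$. Its pole is the image under $\zeta_S$ of the mirror point of $z$ in the double. This pole and $\alpha_0(z)$ are real analytic in $(z,a,\lambda)$. Lemma \ref{lem:model} (2) and the implicit function theorem show that $\alpha$ is admissible. Hence so is $V$.

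We claim that $\alpha$ is at least a fixed multiple of the cylindrical metric deep in each neck. On a boundary neck this already holds for $\alpha_0$. Let $z$ lie in an interior neck. The part of the branch beyond the neck then has $|c_z|\le C$ in the cylindrical metric at $z$. One sees this in the coordinate $z_+$, or in the coordinate $1/z_-$ if $\lambda=0$ and $z$ is on the minus side. That part has energy greater than $2$, so it is not contained in $\mathsf B_z$. The claim follows.

Choose $\theta_0<1/2$ and a compact set away from the nodes and the boundary, on which $V_\p\ge3\theta_0$ and whose complement has energy less than $1/4$. For $\x$ near $\p$ we get $\mu(\{V<2\theta_0\})\le1/2$. Then \eqref{eq:theta} gives $\theta>\theta_0$ everywhere. On the other hand $V<\theta_0$ deep in the necks, by the claim and Lemma \ref{lem:neck} (2). The same inequality holds near the boundary because $\alpha\ge2\alpha_0$. It holds on what remains of the constant components because $du$ is small there. This proves (1).

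In \eqref{eq:theta}, the term $\int\rho\,d\mu$ is admissible by Lemma \ref{lem:model} (2). The term containing $\chi$ is an integral over $K_0$. This proves (2).

Suppose that $V\le\theta$ on a nonconstant component $S$. Then \eqref{eq:theta} gives
\[
\int_{\{z'\in S\,\mid\,V(z')\le V(z)\}}\rho(z,z')\,d\mu(z')\le1\qquad(z\in S).
\]
The measure $\mu'=10\,u^*\omega/\hbar(J)$ satisfies $\mu'\le\mu$. Integrating in $z$ and using the symmetry of $\rho$, we obtain $\iint_{S\times S}\rho\,d\mu'd\mu'\le2\mu'(S)$. But \eqref{eq:hbar} says that the left side is at least $10\mu'(S)$. This contradiction proves (3).
\end{proof}

From now on we take the necks so small that they avoid a neighborhood of all balls $\mathsf B_z$ with $z\in K_0$.

\subsection{The smoothing operator}

Let $H=H_\x$ be the Hilbert space of $L^2$ families $h=(h_r)_{0<r<1}$ of $u^*TX$-valued one-forms on $\Sigma$. Its norm involves only $g$ and the conformal structure. Let $\Pi(x,x'):T_{x'}X\to T_xX$ be $\phi(\operatorname{dist}(x,x')^2)$ times parallel transport along the shortest geodesic. It is smooth because $g$ is large. For a one-form $\eta$ and for $h\in H$ put
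\begin{align*}
(M_r\eta)(z)&=\Bigl(\int\phi\bigl(2|c_{z'}(z)|_\alpha^2/r\bigr)\,\Pi(u(z),u(z'))\circ\eta(z')\circ dc_{z'}(z)\,d\alpha(z')\Bigr)^{0,1},\\
Bh&=\int_0^1e^{-1/r}M_r(\kappa h_r)\,dr .
\end{align*}
The form $Bh$ is supported in $\mathsf S(\x)$. Each derivative of the kernel costs a power of $1/r$, which the factor $e^{-1/r}$ absorbs. So $B:H\to L^2_m$ is bounded when $u\in L^2_m$, and $B:H\to L^2$ is compact.

Near $\p$, the operator $B$ kills the forms supported outside $K_0$. We identify the part of $H$ over $K_0$ isometrically with a fixed Hilbert space, using parallel transport. Then $B$ is admissible, with values in $L^2_m$ whenever $u$ is admissible in $L^2_m$. It does not mix different irreducible components of $\p$.

\begin{lem}\label{lem:dense}
Let $\eta$ be a $(0,1)$-form which is continuous on $\mathsf S(\x)$ and orthogonal to $\Img B$. Then $\eta=0$ on $\{\kappa>0\}$.
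\end{lem}
\begin{proof}
We have $M_r^*\eta(z')=0$ for all $r$ whenever $\kappa(z')>0$. As $r\to0$, the number $r^{-1}\langle M_r^*\eta(z'),\eta(z')\rangle$ tends to a positive multiple of $|\eta(z')|^2$.
\end{proof}

We also put $Rh=(du\circ du^*\circ Bh)^{0,1}$, where the adjoint is taken with respect to $\alpha$ and $g$. It is admissible as an operator into $L^2_2$.

\begin{lem}\label{lem:ample}
Let $\p$ be a holomorphic block with root $z$, and let $D$ be $D_u$ restricted to the sections vanishing at $z$. Then $\Img D+\Img B$ is the whole target, and $\Img D+\Img R=\Img\widetilde D$.
\end{lem}
\begin{proof}
Let $S$ be an irreducible component. Let $z_S$ be $z$ if $S$ is the disk, and the node toward the disk otherwise. Consider $D_u:L^p_1\to L^p$, with $p>2$, on the sections over $S$ which vanish at $z_S$. It is Fredholm, and it is surjective if $u|_S$ is constant.

If $u|_S$ is not constant, a form annihilating the image satisfies the adjoint equation in the interior away from $z_S$. If the form also annihilates $\Img B$, then it vanishes on an open set by Lemmas \ref{lem:thick} (3) and \ref{lem:dense}. It is then zero by unique continuation. So we can solve the equation on $S$ modulo $\Img B$, with any prescribed value at $z_S$. Proceeding outward from the disk and using elliptic regularity, we obtain the first assertion.

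For holomorphic $u$ we have $Rh=du\circ\jmath_h$ with $\jmath_h=(du^*\circ Bh)^{0,1}$. Let $S$ be nonconstant. Suppose that a $TS$-valued $(0,1)$-form $q$ annihilates all $\jmath_h$ and all $\db Y$ with $Y$ as in \eqref{eq:Y}. Then $du\circ q$ is orthogonal to $\Img B$. Since $du$ is injective where $\kappa>0$, the form $q$ vanishes on an open set. So $q=0$ by unique continuation. Thus every $\jmath$ equals $\jmath_h+\db Y$ on the nonconstant components, and \eqref{eq:Y} gives the second assertion.
\end{proof}

\section{Existence of canonical obstruction spaces 1: the minimal system}\label{sec:min}

\subsection{An operator which splits at boundary nodes}

Spectral subspaces of a continuous family of operators are automatically semi-continuous. The difficulty is that the linearized equation couples the blocks, through the matching conditions at the boundary nodes. We remove this coupling by a weight which decays in the direction away from the root.

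For non-holomorphic $u$ we define $D_u$ using the connection $\nabla^g-\frac12J\nabla^gJ$. Let $\x$ be a block with disk $S$ and root $z$. Identify $S$ with the upper half-plane so that $z=\infty$, and put
\[
W=(\Img{\rm pr}_S)^{1/10}.
\]
This function is determined up to a positive constant. We use it only on $K_0$, where it is bounded above and below.

\begin{defn}\label{def:Q}
Let $\Gamma\subset L^2(\Sigma,\alpha;u^*TX)\oplus H\oplus H$ be the space of triples $(W\kappa\xi,h',h)$ such that
\begin{equation}\label{eq:Gamma}
D_u\xi+RW^{-1}h'=BW^{-1}h,\qquad \xi(z)=0 .
\end{equation}
Here $\xi$ is of class $L^2_3$, continuous at the nodes, and tangent to $L$ on the boundary. Let $Q_{\x,z}:H\to H$ be the compression to the last summand of the orthogonal projection onto $\Gamma$. For a rooted curve with several blocks put $Q_{\x,z_0}=\bigoplus_{\rm v}Q_{\x_{\rm v},z_{\rm v}}$.
\end{defn}

The space $\Gamma$ does not depend on the constant in $W$. The operator $Q$ is the identity on forms supported outside $K_0$.

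\begin{prop}\label{prop:Q}
In a local model at a rooted holomorphic curve $\p$, the spaces $\Gamma$ are closed and $Q_{\x,z_0}$ is admissible. The estimates are locally uniform in the position of $z_0$, and $Q$ is Lipschitz in that position. Moreover $0\le Q\le1$, and $1-Q$ is compact.
\end{prop}
\begin{proof}
Let $K_{\rm v}$ be the part of $K$ in $\p_{\rm v}$, and let $S$ be the disk of $\p_{\rm v}$. Choose a half-plane coordinate on $S$, analytic in $(a,\lambda)$, in which $\zeta_S(z_0)=\infty$. It defines a positive admissible weight $W_{\rm v}$ on $K_0\cap K_{\rm v}$.

Suppose that a boundary neck with parameter $\lambda>0$ has $\p_{\rm v}$ on its plus side and $\p_{{\rm v}'}$ on its minus side. The first coordinate is then a real affine function of the second. Its slope is $\lambda$ times a positive analytic function, whose tenth root we absorb into $W_{{\rm v}'}$. So the weight of $\x$ is $W=\Lambda_{\rm v}W_{\rm v}$ on $K_{\rm v}$, where the constants satisfy $\Lambda_{{\rm v}'}=\lambda^{1/10}\Lambda_{\rm v}$ whenever $\lambda>0$.

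Put $\xi'=\Lambda_{\rm v}\xi$ on $K_{\rm v}$. Since $B$ and $R$ do not mix different $K_{\rm v}$, we obtain
\begin{equation}\label{eq:resc}
D_u\xi'+RW_{\rm v}^{-1}h'=BW_{\rm v}^{-1}h,\qquad W\kappa\xi=W_{\rm v}\kappa\xi'
\end{equation}
on $K_{\rm v}$. All coefficients here are admissible.

By Lemma \ref{lem:neck} (3), $\xi$ extends as a solution over a neck if and only if $\xi|_A\in\Img\partial_b\Phi$. For an interior neck put $\Psi=\partial_b\Phi$. For a boundary neck with $\lambda>0$, the condition says that $\xi'|_A$ lies in the image of
\[
\Psi=\begin{pmatrix}\partial_{b_+}\Phi_+&\lambda^{-1/10}\,\partial_{b_-}\Phi_+\\ \lambda^{1/10}\,\partial_{b_+}\Phi_-&\partial_{b_-}\Phi_-\end{pmatrix}.
\]
By Lemma \ref{lem:neck} (2), $\partial_{b_-}\Phi_+$ and all its derivatives are $O(\lambda^{1/9})$. So $\Psi$ is admissible, and its off-diagonal entries vanish at $\lambda=0$. There its image consists of an arbitrary solution on the plus side and a solution on the minus side which vanishes at the node. These are exactly the conditions that Definition \ref{def:Q} imposes on two separate blocks.

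Since $\pi\Psi$ is the identity, $\Psi\pi$ is an admissible family of projections. Hence the sections $\xi'\in L^2_3(K)$ with $\xi'(z_0)=0$ and $\xi'|_A\in\Img\Psi$ form an admissible Hilbert bundle. The first equation of \eqref{eq:resc} defines a map into the forms vanishing on the ends, which is surjective at $\p$ by Lemma \ref{lem:ample}. Its solutions $(\xi',h',h)$ therefore form an admissible bundle too.

At $\p$, the map sending a solution to $(W_{\rm v}\kappa\xi',h',h)$ is injective. Indeed, an element of its kernel vanishes on the nonconstant components, by Lemma \ref{lem:thick} (3) and unique continuation. It is constant on each of the other components, and so vanishes by induction from the roots. The map has closed range because the projection to $(h',h)$ is Fredholm. So it is bounded below near $\p$, and the orthogonal projection onto its image is admissible. That image is the direct sum of the spaces $\Gamma$ of the blocks of $\x$.

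The root enters only through the weights $W_{\rm v}$ and the functional $\xi'\mapsto\xi'(z_0)$. The latter is Lipschitz in $z_0$ because $L^2_3\subset C^1$. This gives the assertions on $z_0$.

Finally, the $h$ with $BW^{-1}h\in\Img D$ form a closed subspace of finite codimension. On it we can solve \eqref{eq:Gamma} with $h'=0$ and with $\xi$ a bounded linear function of $h$. Then
\[
\langle(1-Q)h,h\rangle=\operatorname{dist}((0,0,h),\Gamma)^2\le\|W\kappa\xi\|_{L^2}^2 .
\]
Rellich's theorem shows that $1-Q$ is compact.
\end{proof}

For a holomorphic block, Lemma \ref{lem:ample} gives
\begin{equation}\label{eq:kerQ}
(\operatorname{Ker}Q_{\p,z})^\perp=\{h\mid BW^{-1}h\in\Img\widetilde D\},\qquad \dim\operatorname{Ker}Q_{\p,z}=d(\p,z).
\end{equation}

\subsection{The minimal obstruction spaces}

Let $\p$ be a rooted holomorphic curve. Take $\epsilon>0$ so that $Q_{\p,z_0}$ has no spectrum in $(0,\epsilon]$. For $\x$ near $\p$ let $F(\x)$ be the spectral subspace of $Q_{\x,z_0}$ for $[0,\epsilon)$, and put
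\[
E_\p^{\min}(\x)=B(F(\x)).
\]
The germ of this assignment at $\p$ is independent of $\epsilon$.

\begin{prop}\label{prop:min}
$E^{\min}$ is a system of obstruction spaces. For a block $\p$, the space $E_\p^{\min}(\p)$ is a complement of $\Img\widetilde D$.
\end{prop}
\begin{proof}
Let $h\in\operatorname{Ker}Q_{\p,z}$ and suppose $Bh\in\Img\widetilde D$. By \eqref{eq:kerQ}, $Wh$ is orthogonal to $h$. Since $W>0$, this forces $h=0$. The dimension formula in \eqref{eq:kerQ} now gives the last assertion, and hence Definition \ref{def:obs} (5).

It also follows that $B$ is injective on $F(\x)$ near $\p$. The spectral projection is admissible by Proposition \ref{prop:Q}, so (3) holds. For (4), take the threshold at $\q$ no larger than the threshold at $\p$. For (6), use a common threshold for $\p,\p',\p''$. Property (1) is clear and (2) is Lemma \ref{lem:thick}.
\end{proof}

We define $\mathbb K^{\min}$ by applying Theorem \ref{thm:K} to $E^{\min}$.

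\begin{proof}[Proof of Theorem \ref{thm:min}]
The rank is given by Proposition \ref{prop:min}. For obstruction bundle data as in \cite{II}, the obstruction space of a block makes both $D_u$ and the evaluation at the root surjective. It therefore spans $\operatorname{Coker}\widetilde D$. Disk-component-wise-ness gives the lower bound at every point.

Let $U'\subset U_\p$ be a chart of an embedded system, and suppose first that $\p$ is one block. A tangent vector to the stratum of $\p$ satisfies $D_u\xi+du\circ\jmath=e$. If it lies in $\operatorname{Ker}d\,\ev_0$, then $e\in\Img\widetilde D$, and so $e=0$. The derivatives of $s_\p$ and $\ev_0$ in the variables $\sigma_j$ vanish by Lemma \ref{lem:adm}. Thus $ds_\p$ vanishes on $\operatorname{Ker}d\,\ev_0$.

This kernel surjects onto the normal space of $U'$, because $\ev_0$ is submersive on $U'$. By the definition of an embedding, $ds_\p$ induces an isomorphism from that normal space to the quotient of the obstruction spaces. So both are zero. For general $\p$ the codimension is the sum of the codimensions for the blocks, by corner compatibility.
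\end{proof}

\section{Existence of canonical obstruction spaces 2: the cyclic system}\label{sec:cyc}

We now need spaces which do not depend on the root but are transversal for every root. We add spaces in stages. At each stage, the small eigenvalues of an operator show where the earlier stages are insufficient.

Let $\x$ be a block with disk $S$. Let $\nu_{z'}$ be the harmonic measure on $\partial S$ seen from ${\rm pr}_S(z')$. For $n=1,2,\dots$ we define recursively
\begin{align}
Q^{(n)}_{\x,z}&=Q_{\x,z}+\sum_{m<n}Y_mY_m^*,\qquad Y_m=W\chi(\Theta_m)W^{-1},\notag\\
f_n(z')&=n^3\int_{\partial\Sigma}\operatorname{Tr}\Bigl(\rho(z',\cdot)\,(1-\chi)\bigl(4nQ^{(n)}_{\x,z}\bigr)\Bigr)\,d\nu_{z'}(z),\label{eq:fn}\\
\Theta_n&=f_nB^*Bf_n .\notag
\end{align}
Here $W$ is the weight for the root $z$, functions act on $H$ by multiplication, and $B^*$ is the $L^2$ adjoint. The operators $\Theta_n$ are compact, nonnegative and independent of the root. The operator inside the trace has finite rank, and $f_n\ge0$.

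For several blocks we take direct sums. Formula \eqref{eq:fn} remains valid, because $\rho(z',\cdot)$ and $\nu_{z'}$ are carried by the block of $z'$.

\begin{lem}\label{lem:rec}
For each $n$, the objects $Q^{(n)}$, $f_n|_{K_0}$ and $\Theta_n$ are admissible near every holomorphic curve $\p$.
\end{lem}
\begin{proof}
We use induction on $n$, for all $\p$ at once. The functions of operators which occur above involve only a finite dimensional spectral subspace. They reduce locally to smooth functions of symmetric matrices, and so preserve admissibility. The operator $\Theta_m$ does not mix different $K_{\rm v}$. Hence the constants $\Lambda_{\rm v}$ cancel in $Y_m$, and $Q^{(n)}$ is admissible. So is the trace in \eqref{eq:fn}, locally uniformly in the root.

It remains to integrate over the root, which we do with a partition of unity. Suppose first that $z$ stays away from the nodes of $\p$. Then the density of $\nu_{z'}$ is analytic in $(a,\lambda)$, and we integrate a uniformly admissible family, using Lemma \ref{lem:model} (1).

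Now let $z$ lie deep in a boundary neck, at $z_+=\pm s$. By symmetry we may assume that $z'$ is on the plus side. Then $\nu_{z'}$ has a density with respect to $ds$ which is analytic in $s$ and the parameters. By Lemma \ref{lem:model} (3), the trace is admissible in $\lambda'=s$, $\lambda''=\lambda/s$ and the remaining coordinates. So this part of the integral has the form
\[
\int_0^\epsilon G(s,\lambda/s)\,ds ,
\]
where $G$ is admissible and vanishes when either argument exceeds $\epsilon$. Its derivatives in $T=-\log\lambda$ and in the other coordinates are bounded. It is H\"older continuous because $\int_0^\epsilon s^{-c}ds<\infty$ for $c<1$. Hence $f_n$ is admissible, and so is $\Theta_n$.
\end{proof}

\begin{prop}\label{prop:stop}
For each holomorphic block $\p$ there is $n_0$ such that $Q^{(n_0)}_{\p,z}$ is invertible for all $z\in\partial\Sigma$.
\end{prop}
\begin{proof}
The operators $Q^{(n)}$ increase with $n$. So the compact sets of roots at which they are not invertible decrease, and so do their finite dimensional kernels. If the proposition fails, there are a root $z$ and a unit vector $v$ with $Q^{(n)}_{\p,z}v=0$ for all $n$.

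Since $\|\chi(\Theta_m)\|\le1$, the operator $Q^{(n)}$ is Lipschitz in the root with constant at most $Cn$. It therefore has an eigenvalue at most $1/(4n)$ for all roots in an arc of length $c/n^2$. The corresponding eigenvectors are supported in $K_0$, and $\rho$ has a positive lower bound on $K_0\times K_0$. So \eqref{eq:fn} gives $\min_{K_0}f_n\ge c'n$. The kernels $\rho(z',\cdot)$ are uniformly comparable for $z'\in K_0$, and so are the measures $\nu_{z'}$. Hence $\bar f_n=f_n/\min_{K_0}f_n$ satisfies $1\le\bar f_n\le C$ on $K_0$.

Put $h=Wv$. From $Y_n^*v=0$ we get $\chi(\Theta_n)h=0$, and so
\[
\|Bf_nh\|^2=\langle\Theta_nh,h\rangle\le\|h\|^2 .
\]
Thus $B\bar f_nh\to0$. Since $Q_{\p,z}v=0$, formula \eqref{eq:kerQ} shows that $h$ is orthogonal to $\operatorname{Ker}B$. So $h$ lies in the closure of $\Img B^*$. As the sequence $\bar f_nh$ is bounded, it follows that $\langle\bar f_nh,h\rangle\to0$. But $\langle\bar f_nh,h\rangle\ge\|h\|^2>0$, a contradiction.
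\end{proof}

Let $\p$ be any holomorphic curve, and take an $n_0$ which works for all its blocks. The rooted curves $(\x,z)$ with $\x$ near $\p$ are covered by finitely many of the families used in the proof of Lemma \ref{lem:rec}. So $Q^{(n_0)}_{\x,z}\ge c>0$ for all of them. Consequently $f_n$ and $\Theta_n$ vanish for all $n\ge\max(n_0,1/c)$, on one neighborhood of $\p$.

Take $\epsilon>0$ so that no $\Theta_n(\p)$ has spectrum in $[1-\epsilon,1)$. Let $F_n(\x)$ be the spectral subspace of $\Theta_n(\x)$ for $(1-\epsilon,\infty)$. We define the external direct sum
\[
E_\p^{\rm cyc}(\x)=\bigoplus_nB(F_n(\x)).
\]

\begin{prop}
$E^{\rm cyc}$ is a system of obstruction spaces, and it does not depend on the root.
\end{prop}
\begin{proof}
An element of $F_n$ has the form $h=f_nB^*\eta$. If $Bh=0$, then $\langle f_nB^*\eta,B^*\eta\rangle=0$, and so $h=0$. Thus $B$ is injective on $F_n$, and Definition \ref{def:obs} (3) follows from Lemma \ref{lem:rec}. Properties (1), (2), (4) and (6) follow as in Proposition \ref{prop:min}.

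For (5), the invertibility of $Q^{(n_0)}_{\p,z}$ gives
\[
H=(\operatorname{Ker}Q_{\p,z})^\perp+\sum_nWF_n(\p).
\]
Apply $BW^{-1}$ and use \eqref{eq:kerQ}. We obtain $\Img B\subset\Img\widetilde D+\iota E^{\rm cyc}_\p(\p)$. Lemma \ref{lem:ample} completes the proof.
\end{proof}

We define $\mathbb K^{\rm cyc}$ by applying Theorem \ref{thm:K} to $E^{\rm cyc}$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cyc}]
Both systems of obstruction spaces are given by formulas in $(L,J,g)$ and the curve. The formulas are unchanged when $J$ and the complex structure of the domain are both negated. So an isometry $\gamma$ as in (1) carries the sets \eqref{eq:chart} to one another. It carries admissible families to admissible families, also when $\gamma$ varies smoothly. Lemma \ref{lem:univ} gives (1). The same argument applies to a cyclic relabeling of the boundary marked points, which does not change $E^{\rm cyc}$. This proves Theorem \ref{thm:cyc}.

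In a family, the obstruction space of a curve with parameter $t$ is computed from $(J_t,g_t)$ alone. The charts were obtained with $t$ as a free parameter, and this gives (2). The formulas involve only points near the image of $\p$ and geodesics of length at most $1$ between them, which gives (3).

For (4), let $\p'$ be obtained from $\p$ by forgetting a marked point, and let $(\x,e)\in U_\p$. Consider an irreducible component of $\x$ which arises only from constant components of $\p$. The map is holomorphic with small image there, so it is constant. We may therefore forget the point of $\x$ and contract the constant components which become unstable, obtaining $\x'$.

Such contractions do not change $\alpha,\theta,\kappa,B$ on the other components. They do not change the operators $Q$ and $\Theta_n$ on $K_0$, since solutions of \eqref{eq:Gamma} are constant on constant components. The same thresholds can be used at $\p$ and $\p'$, so $E_\p(\x)=E_{\p'}(\x')$. Hence $(\x,e)$ solves the equation in \eqref{eq:chart} if and only if $(\x',e)$ does. The curve $\x'$ lies in a local model at the core of $\p'$, by Lemma \ref{lem:neck} (1). Its coordinates are computed as in Lemma \ref{lem:univ}, through the forgetful map of Deligne--Mumford spaces. They are continuous, and smooth on each stratum.
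\end{proof}

\section{Minimality is incompatible with cyclic symmetry}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:no}]
It suffices to find a smooth holomorphic disk $u$ with $d(u,1)\ne d(u,i)$. Cyclic permutation then exchanges the marked disks $(u;1,i)$ and $(u;i,1)$, whose ranks differ. For a smooth disk we have $\Img\widetilde D=\Img D$, by \eqref{eq:Y}.

Let $f\ge0$ be a nonzero radial function with compact support in the open unit disk. Consider the operator
\[
D'(\xi_1,\xi_2)=(\partial_{\bar z}\xi_1-f\bar\xi_2,\ \partial_{\bar z}\xi_2),
\]
with the boundary conditions $\xi_1\in z^{-1/2}\R$ and $\xi_2\in z^{1/2}\R$. Its total Maslov index is zero. So it has index zero on the sections vanishing at $z_0=e^{i\vartheta}$.

For such a section in the kernel, $\xi_2=cs$ with $c\in\R$ and $s=ie^{-i\vartheta/2}(z-z_0)$. We can write $\xi_1=s\eta$, where $\eta\in z^{-1}\R$ on the boundary and $\partial_{\bar z}\eta=cf\bar s/s$. With this boundary condition $\partial_{\bar z}$ is injective with one-dimensional cokernel. By Stokes' theorem its image consists of the functions with real integral. The mean of $\bar s/s$ on the circle of radius $r$ is $-e^{-i\vartheta}(1-r^2)$. So a solution with $c\ne0$ exists if and only if $z_0=\pm1$. The cokernel thus has dimension $1$ for $z_0=1$ and dimension $0$ for $z_0=i$.

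We now realize $D'$ geometrically. A bundle pair of Maslov index zero over the disk is trivial. So $D'$ is isomorphic to $\db+\mathcal A$ on $(\C^2,\R^2)$, for a smooth real linear term $\mathcal A$ of order zero. Extend $\mathcal A$ from the upper hemisphere to $S^2$. Let $X=S^2\times\C^2/\mathbb Z[i]^2$, and let $L$ be the product of the equator and $\R^2/\mathbb Z^2$. At $(z,\xi)\in X$ put
\[
J(v,\dot\xi)=\bigl(jv,\ i\dot\xi+2i\,\psi(\xi)\,(\mathcal A(z)\xi)(v)\bigr),
\]
where $\psi$ is a cut-off function equal to $1$ near $\xi=0$. Since $\mathcal A(z)\xi$ is of type $(0,1)$, we have $J^2=-1$. The form $C\omega_{S^2}+\omega_{T^4}$ tames $J$ for large $C$, and $L$ is a spin Lagrangian torus.

The upper hemisphere in $\{\xi=0\}$ is $J$-holomorphic. Its linearized operator is the direct sum of $\db+\mathcal A$ and the standard operator of Maslov index $2$. The latter is surjective on the sections vanishing at any one boundary point. Hence $d(u,1)=1$ and $d(u,i)=0$.
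\end{proof}

\end{document}
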